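\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\M{\mathcal M}
\def\n{\mathcal N}
\def\Z{\mathbb Z}
\def\Id{\mathrm{Id}}
\def\e{\epsilon}
\def\a{\alpha}
\def\la{\lambda}
\newcommand{\Diff}[1]{\mathrm{Diff}^{\,#1}(\M)}

\begin{document}

\title[Measurable conjugacies of diffeomorphism cocycles]
{A direct proof of continuity of measurable conjugacies between diffeomorphism cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sadovskaya's theorem on continuity of a measurable conjugacy between diffeomorphism-valued cocycles over an accessible center bunched partially hyperbolic system. The known proof depends on the invariant section theorem of Avila, Santamaria and Viana, and through it on the fake foliations and julienne density theory of Burns and Wilkinson. We replace these tools by one estimate for a second difference of four orbits. We also give a short independent proof of her theorem that bounded cocycles are isometric.
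\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The question whether a measurable conjugacy between two cocycles must be continuous goes back to Liv\v{s}ic \cite{L}. Over accessible partially hyperbolic systems, positive answers were obtained for real-valued cocycles in \cite{W}, for linear cocycles in \cite{KS16,KS23}, and for diffeomorphism-valued cocycles in \cite{S}. In all these papers the passage from almost everywhere to everywhere is made by citing \cite{ASV}. The proof there builds on the proof of ergodicity in \cite{BW}. It requires locally invariant ``fake'' foliations, regularity of holonomies between fake center leaves, and a comparison of several notions of density point.

In this paper we prove the theorem of \cite{S} in full without these tools. Our main step is Proposition \ref{boxes}, which compares small boxes around two points of a stable leaf. Its proof uses only the true stable and unstable leaves, viewed in exponential charts along one orbit. From partially hyperbolic theory we need only the stable manifold theorem, H\"older continuity of the invariant bundles, and absolute continuity. We do not use ergodicity either. It follows from Theorem \ref{main} applied to two identity cocycles, so the argument also reproves the ergodicity theorem of \cite{BW} for accessible systems.

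\subsection{Basic definitions}
Let $X$ and $\M$ be compact manifolds, with $X$ connected. A diffeomorphism $f$ of $X$ is {\em partially hyperbolic} if it preserves a splitting $TX=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\ne0$, and for some Riemannian metric and positive continuous functions $\la,\hat\la<1$ and $\xi\le\hat\xi^{-1}$ we have
\begin{equation}\label{ph}
\|Df\,v^s\|<\la<\xi<\|Df\,v^c\|<\hat\xi^{-1}<\hat\la^{-1}<\|Df\,v^u\|
\end{equation}
for all unit vectors $v^*\in E^*$. It is {\em center bunched} if one can arrange that $\la<\xi\hat\xi$ and $\hat\la<\xi\hat\xi$. We write $W^s$ and $W^u$ for the foliations tangent to $E^s$ and $E^u$, and $W^{*}_{loc}(x)$ for the closed ball of a small fixed radius around $x$ in $W^*(x)$. We call $f$ {\em accessible} if any two points are joined by an {\em $su$-path}, that is, by finitely many legs each contained in a leaf of $W^s$ or $W^u$. A {\em volume} is a probability measure equivalent to the Riemannian measure $m$.

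The group of homeomorphisms of $\M$ is denoted by $\Diff0$, and composition is written as a product. Distances $d_{C^r}$ and bounded subsets of $\Diff r$ are described in Section \ref{est}. A function $x\mapsto\A_x\in\Diff q$ generates the {\em cocycle} $\A^n_x$, $n\in\Z$, determined by $\A^0_x=\Id$ and $\A_x^{n+1}=\A_{f^nx}\A^n_x$.

\begin{definition}
A cocycle $\A$ {\em has holonomies in} $\Diff r$ if the limits
$$
H^{\A,s}_{x,y}=\lim_{n\to+\infty}(\A^n_y)^{-1}\A^n_x,\;\; y\in W^s(x),\qquad
H^{\A,u}_{x,y}=\lim_{n\to-\infty}(\A^n_y)^{-1}\A^n_x,\;\; y\in W^u(x),
$$
exist in $\Diff r$ and are continuous into $\Diff r$ on the sets of pairs $(x,y)$ with $y\in W^s_{loc}(x)$ and $y\in W^u_{loc}(x)$, respectively. The holonomies are {\em $\beta'$-H\"older along the leaves} if $d_{C^r}(H^{\A,*}_{x,y},\Id)\le c\,d(x,y)^{\beta'}$ for all such pairs.
\end{definition}

Both families of holonomies satisfy
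\begin{equation}\label{hol}
H_{x,x}=\Id,\qquad H_{y,z}H_{x,y}=H_{x,z},\qquad H_{fx,fy}=\A_yH_{x,y}\A_x^{-1}.
\end{equation}

\subsection{Continuity of a measurable conjugacy}
A function $\Phi:X\to\Diff r$ is a {\em conjugacy} between $\A$ and $\B$ if $\A_x=\Phi_{fx}\B_x\Phi_x^{-1}$ for all $x$. For a measurable conjugacy this is required almost everywhere. We say that $\Phi$ {\em intertwines the holonomies} if
\begin{equation}\label{int}
\Phi_y=H^{\A,*}_{x,y}\,\Phi_x\,H^{\B,*}_{y,x}\quad\text{whenever } y\in W^*(x),\;\; *=s,u.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{S}}]\label{main}
Let $f$ be a $C^2$ partially hyperbolic diffeomorphism which is accessible, center bunched, and preserves a volume $\mu$. Let $r=0$ or $1\le r\le q$, and let $\A$ and $\B$ be $\Diff q$-valued cocycles over $f$ with holonomies in $\Diff r$. Assume that $\{\B^n_x: x\in X,\ n\in\Z\}$ is precompact in $\Diff0$.

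\vskip.1cm\noindent{\bf (a)} Every $\mu$-measurable conjugacy $\Phi:X\to\Diff r$ between $\A$ and $\B$ agrees almost everywhere with a bounded conjugacy $\tilde\Phi:X\to\Diff r$ that intertwines the holonomies. The map $\tilde\Phi$ is continuous into $\Diff r$ if $r$ is an integer, and into $\Diff p$ for all $p<r$ if it is not.

\vskip.1cm\noindent{\bf (b)} Assume also that $r>1$ and that the holonomies of both cocycles are $\beta'$-H\"older along the leaves. Let $r-1\le p'<r$ if $r$ is an integer, and $\lfloor r\rfloor\le p'<r$ if it is not. Then $\tilde\Phi:X\to\Diff{p'}$ is $\beta'(r-p')$-H\"older along the leaves of $W^s$ and $W^u$.
\end{theorem}

\subsection{Invariant sections}
Let $\n$ be a separable metric space. By {\em holonomies on $\n$} we mean maps $h^*_{x,y}:\n\to\n$, defined for $*=s,u$ and $y\in W^*(x)$, such that $h^*_{x,x}=\Id$, $\,h^*_{y,z}h^*_{x,y}=h^*_{x,z}$, and $(x,y,g)\mapsto h^*_{x,y}(g)$ is continuous for $y\in W^*_{loc}(x)$. A function $\Psi:X\to\n$ is {\em invariant on $Y\subset X$} if $\Psi(y)=h^*_{x,y}(\Psi(x))$ for all $x,y\in Y$ with $y\in W^*(x)$, $*=s,u$.

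The difficulty of Theorem \ref{main} lies in the following version of \cite[Theorem D]{ASV}, which we prove from scratch.

\begin{theorem}\label{section}
Let $f$ be an accessible center bunched $C^2$ partially hyperbolic diffeomorphism. If $\Psi:X\to\n$ is measurable and invariant on a set of full volume, then it agrees almost everywhere with a continuous function which is invariant on $X$.
\end{theorem}

Several ideas in the proof come from earlier work. Passing through sets which are thin in the unstable direction is the idea of juliennes \cite{GPS,PS00,BW}, and our rate $\sigma$ plays the role of the auxiliary rates in \cite{BW}. Transporting points of approximate continuity is the strategy of \cite{ASV}. Bunching enters for the same reason as in the proofs of regularity of holonomies between center leaves \cite{BP,PSW,Sa}. For $\dim E^c=1$, ergodicity was proved without fake foliations in \cite{RRU}. What is new here, to our knowledge, is the use of the second difference \eqref{second}. In any center dimension, it reduces the argument to three comparisons of leaf volumes, with no center, center-stable or center-unstable leaves, true or fake.

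\subsection{Bounded cocycles are isometric}
The other theorem of \cite{S} which relies on \cite[Theorem D]{ASV} does not need density points at all. We prove it without center bunching by adapting Brin's recurrence argument \cite{Br}. Here a {\em hyperbolic system} is a transitive Anosov diffeomorphism, a mixing locally maximal hyperbolic set, or a mixing subshift of finite type. For such systems see also \cite{S19}.

\begin{theorem}[{cf. \cite[Theorem 1.2]{S}}]\label{isom}
Let $(X,f)$ be a hyperbolic system, or an accessible partially hyperbolic diffeomorphism with an invariant probability measure of full support. Let $0<\gamma\le1$, let $x\mapsto\A_x\in\Diff{1+\gamma}$ be $\beta$-H\"older, and let $\{\A^n_x: x\in X,\ n\in\Z\}$ be bounded in $\Diff{1+\gamma}$.

Then there are $\gamma$-H\"older Riemannian metrics $\tau_x$ on $\M$ with $(\A_x)_*\tau_x=\tau_{fx}$ for all $x$. For each $0<\a<\gamma$, the map $x\mapsto\tau_x$ is continuous in the $C^\a$ distance and $\beta(\gamma-\a)$-H\"older along the leaves of $W^s$ and $W^u$. For a hyperbolic system it is $\beta(\gamma-\a)$-H\"older on $X$.
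\end{theorem}

Section \ref{est} contains two elementary estimates for diffeomorphisms. Theorem \ref{section} is proved in Section \ref{sec}, and Theorem \ref{main} in Section \ref{pmain}. Section \ref{pisom} contains the proof of Theorem \ref{isom} and is not needed for Theorem \ref{main}.

\section{Distances on $\Diff r$ and estimates}\label{est}

We embed $\M$ in a Euclidean space, compute $C^r$ norms in a fixed finite atlas, and set
$$d_{C^r}(g,h)=\|g-h\|_{C^r}+\|g^{-1}-h^{-1}\|_{C^r}.$$
A set of diffeomorphisms is {\em bounded} if $\|g\|_{C^r}+\|g^{-1}\|_{C^r}$ is bounded on it. For nearby elements of a bounded set, $d_{C^r}$ is Lipschitz equivalent to the distance used in \cite{S}. For an integer $\ell\ge0$, $\Diff\ell$ is a complete separable topological group. For any $r\ge1$, the chain rule shows that products of a bounded number of elements of a bounded subset of $\Diff r$ form a bounded set.

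\begin{lemma}\label{calc}
Let $\ell\ge1$ be an integer and $0\le\a'<\a\le1$. For diffeomorphisms which, together with their inverses, have uniformly bounded and uniformly $\a$-H\"older derivatives of orders $1,\dots,\ell$, we have
\begin{align}
d_{C^\ell}(g_1g_2g_3,\,h_1h_2h_3)&\le C\max_i\, d_{C^\ell}(g_i,h_i)^\a,\label{comp}\\
d_{C^{\ell+\a'}}(g,h)&\le C\,d_{C^\ell}(g,h)^{1-\a'/\a}.\label{interp}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=\max_i d_{C^\ell}(g_i,h_i)$. A derivative of $g_1g_2g_3$ of order at most $\ell$ at $t$ is a polynomial in the derivatives of the factors at the points $t$, $g_3t$, $g_2g_3t$. Replacing $g_i$ by $h_i$ moves these points by $O(\eta)$, and so changes each of these derivatives by $O(\eta^\a)$. The same holds for the inverses, which gives \eqref{comp}. For \eqref{interp} we apply the inequality for H\"older seminorms
\begin{equation}\label{semi}
[\varphi]_{\a'}\le(2\|\varphi\|_{C^0})^{1-\a'/\a}\,[\varphi]_\a^{\a'/\a}
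\end{equation}
to the derivatives of order $\ell$ of $g-h$ and $g^{-1}-h^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{section}}\label{sec}

We use the following classical facts \cite{BP,HPS,PS72}. The local stable and unstable leaves depend continuously on the point in the $C^1$ topology. For a $C^2$ diffeomorphism, $E^s$ and $E^u$ are H\"older continuous, and $W^s$ and $W^u$ are absolutely continuous with bounded Jacobians. This means that for a small foliation box with plaques $P_t$, indexed by a smooth transversal $T$, there is a constant $C$ such that every Borel set $E$ in the box satisfies
\begin{equation}\label{ac}
C^{-1}m(E)\le\int_T m_{P_t}(E)\,dt\le C\,m(E).
\end{equation}
Here $m_P(E)$ is the leaf volume of $E\cap P$.

\subsection{Charts along an orbit}
By \eqref{ph} and center bunching, there is a continuous function $\sigma$ with
$$\max\{1,\hat\xi^{-1}\}<\sigma<\min\{\hat\la^{-1},\xi/\la\}.$$
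We fix $\e>0$ so that everywhere on $X$
\begin{equation}\label{rates}
\hat\xi^{-1}+\e\le\sigma\le\hat\la^{-1}-\e,\qquad
\la+2\e\le\sigma\la\le\xi-2\e,\qquad \|Df|_{E^s}\|+\e\le\la.
\end{equation}

Let $z\in X$. Near $f^kz$ we use the exponential chart of a smooth metric, with the norm $|v|=\max\{\|v^s\|,\|v^c\|,\|v^u\|\}$ on $T_{f^kz}X$. We write $x_k$ for the coordinates of $f^kx$ in the $k$-th chart and identify $x$ with $x_0$. In these charts $f$ becomes
$$F_k=L_k+R_k,\qquad L_k=D_{f^kz}f,\qquad R_k(0)=0,\quad DR_k(0)=0,$$
and the second derivatives of $F_k$ are uniformly bounded. In estimates for $F_k$, the functions in \eqref{rates} are evaluated at $f^kz$.

There is $\delta_0>0$ such that, in every chart, the local stable leaf of any point $x$ with $|x|\le\delta_0$ contains the graph through $x$ of a $\frac13$-Lipschitz map from the $\delta_0$-ball of $E^s$ to $E^c\oplus E^u$. We call these graphs {\em stable plaques}, and define {\em unstable plaques} likewise. We fix $\delta\ll\delta_0$, independent of $z$ and $k$, so that the box $Q=\{|x|\le6\delta\}$ has the following properties:
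\begin{itemize}
\item $R_k$ is $\e$-Lipschitz on $Q$;
\item $F_k$ maps points of $Q$ on a common plaque to points on a common plaque;
\item $Q$ lies in a foliation box for $W^s$ and in one for $W^u$.
\end{itemize}

\subsection{Comparison of boxes on a stable leaf}
The next proposition connects a box around $z$ to a box of comparable size around $w\in W^s(z)$ by three moves, along $W^u$, $W^s$, and $W^u$. The first move compresses the box in the unstable direction and the last one undoes the compression. Throughout, $C$ and $C_0$ denote constants independent of $\rho$.

\begin{proposition}\label{boxes}
Let $w$ be a point of the stable plaque through $z$ with $|w|\le\delta$. For every small $\rho>0$ there are compact subsets of $Q$,
$$
D_0=\{|x|\le\rho\},\qquad D_1\subset\{|x|\le2\rho\},\qquad D_2\subset D_3=\{|x-w|\le C_0\rho\},
$$
and positive numbers $\kappa_0,\kappa_1,\kappa_2$ with $\kappa_0\kappa_1\kappa_2\le C$, such that
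\begin{equation}\label{compare}
m_P(D_i)\le\kappa_i\,m_P(D_{i+1})
\end{equation}
for all unstable plaques $P$ if $i=0,2$, and for all stable plaques $P$ if $i=1$.
\end{proposition}

\begin{proof}
Let $\rho<\delta$, and let
$$\rho_k=\rho\prod_{j<k}\sigma(f^jz),\qquad \la_k=\prod_{j<k}\la(f^jz).$$
Let $n$ be the largest integer with $\rho_n\le\delta$, so that $\rho_n\ge\delta/\max\sigma$. We define
$$
\begin{aligned}
D_1&=\{\,y:\ |y_k|\le2\rho_k\ \text{ for } 0\le k\le n\,\},\\
D_2&=\{\,x:\ x\text{ is on the stable plaque of some }y\in D_1\text{ and } |x^s-w^s|\le\rho\,\}.
\end{aligned}
$$

{\bf Step 1. Bounded distortion.}
Let $x\in D_2$, and let $y\in D_1$ be on its stable plaque. Then $|x-y|=|x^s-y^s|\le4\delta$. While $x_k$ and $y_k$ are in $Q$, their images lie on a common stable plaque, so by \eqref{rates}
$$|x_{k+1}-y_{k+1}|=|x^s_{k+1}-y^s_{k+1}|\le\la\,|x_k-y_k|.$$
The same applies to $w$ and $z$. By induction, for $0\le k\le n$,
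\begin{equation}\label{orbits}
|w_k|\le\delta\la_k,\qquad|x_k-y_k|\le4\delta\la_k,\qquad|x_k|\le2\rho_k+4\delta\la_k\le6\delta.
\end{equation}
The numbers $\la_k$ decrease geometrically, and the numbers $\rho_k$ increase geometrically up to $\rho_n\le\delta$. Since $\log|\det Df|_{E^u}|$ is H\"older, it follows that
\begin{equation}\label{dist}
C^{-1}J\le|\det Df^n|_{E^u}|\le CJ\;\text{ on }D_1\cup D_2,\quad\text{where } J=|\det Df^n|_{E^u(z)}|.
\end{equation}

{\bf Step 2. The set $D_2$ lies within $C\rho$ of $w$.}
For $x$ and $y$ as above we consider the second difference of the orbits of $x,y,w$ and $z$,
\begin{equation}\label{second}
\Delta_k=x_k-y_k-w_k,\qquad 0\le k\le n.
\end{equation}
We put $b_k=\rho_k\la_k$, so that $b_0=\rho$ and $b_{k+1}=\sigma\la\,b_k$. We have
$$
\Delta_{k+1}=\big[F_k(x_k)-F_k(y_k+w_k)\big]+\big[F_k(y_k+w_k)-F_k(y_k)-F_k(w_k)+F_k(0)\big].
$$
The first bracket differs from $L_k\Delta_k$ by at most $\e|\Delta_k|$. The second has norm at most $C|y_k||w_k|\le Cb_k$, since $F_k$ is $C^2$. Hence
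\begin{equation}\label{rec}
|\Delta_{k+1}-L_k\Delta_k|\le\e|\Delta_k|+Cb_k.
\end{equation}
At the two ends of the orbit segment we have
$$|\Delta_0^s|\le|x^s-w^s|+|y^s|\le3b_0,\qquad|\Delta_n|\le5\delta\la_n\le Cb_n.$$

Let $K=\max_k|\Delta_k|/b_k$, and let the maximum be attained at $k$. We show that $K\le C$. Suppose first that $|\Delta_k|=|\Delta^s_k|$. If $k=0$, then $K\le3$. Otherwise \eqref{rec} at time $k-1$ gives
$$\sigma\la\,Kb_{k-1}=|\Delta_k^s|\le(\la+\e)Kb_{k-1}+Cb_{k-1},$$
and $\e K\le C$ by \eqref{rates}. Suppose now that $|\Delta_k|$ is the norm of the center or the unstable component. If $k=n$, then $K\le C$. Otherwise $|L_k\Delta_k|\ge\xi|\Delta_k|$, so \eqref{rec} gives
$$\sigma\la\,Kb_k\ge|\Delta_{k+1}|\ge(\xi-\e)Kb_k-Cb_k,$$
and again $\e K\le C$.

Thus $|x-w|\le|\Delta_0|+|y|\le C\rho$. We take $C_0$ to be this constant plus one.

\vskip.1cm
{\bf Step 3. If an unstable plaque $P$ meets $D_0$, then $m_P(D_1)\ge C^{-1}J^{-1}$.}
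This is the usual graph transform. Call a piece of an unstable plaque in the $k$-th chart {\em full} if it is a graph over the $2\rho_k$-ball of $E^u$ and lies in $\{|x|\le2\rho_k\}$. Since $P$ meets $D_0$ and has slope at most $\frac13$, it contains a full piece $\Gamma_0$.

Let $\Gamma_k$ be full, $k<n$, and let $\phi(t)$ be its point over $t\in E^u$. The stable and center components of points of $F_k(\Gamma_k)$ have norm at most $(\hat\xi^{-1}+\e)2\rho_k\le2\rho_{k+1}$. For $v\in E^u$ with $|v|\le2\rho_{k+1}$, the map
$$t\mapsto L_k^{-1}\big(v-R_k^u(\phi(t))\big)$$
is a contraction of the $2\rho_k$-ball of $E^u$ into itself, because $\hat\la(\sigma+\e)\le1$. Its fixed point gives a point of $F_k(\Gamma_k)$ over $v$. Hence $F_k(\Gamma_k)$ contains a full piece $\Gamma_{k+1}$.

Now $f^{-n}(\Gamma_n)\subset P\cap D_1$, and the leaf volume of $\Gamma_n$ is at least $C^{-1}$ since $\rho_n\ge\delta/\max\sigma$. The claim follows from \eqref{dist}.

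\vskip.1cm
{\bf Step 4. Proof of \eqref{compare}.}
Let $n_s=\dim E^s$ and $n_u=\dim E^u$. We may assume that $P$ meets $D_i$. Then
$$
\begin{array}{lll}
i=0:\quad& m_P(D_0)\le C\rho^{n_u},\quad& m_P(D_1)\ge C^{-1}J^{-1};\\[3pt]
i=1:& m_P(D_1)\le C\rho^{n_s},& m_P(D_2)\ge C^{-1}\rho^{n_s};\\[3pt]
i=2:& m_P(D_2)\le CJ^{-1},& m_P(D_3)\ge C^{-1}\rho^{n_u}.
\end{array}
$$
The first line is Step 3, and the second follows from the definitions of $D_1$ and $D_2$. For the third, \eqref{orbits} shows that the first $n$ iterates of $P\cap D_2$ stay in $Q$. So $f^n(P\cap D_2)$ lies in a single plaque, and \eqref{dist} gives the upper bound. By Step 2, $D_3$ contains the $\rho$-neighborhood of $D_2$, which gives the lower bound. Thus \eqref{compare} holds with $\kappa_0=C^2J\rho^{n_u}$, $\kappa_1=C^2$, and $\kappa_2=C^2J^{-1}\rho^{-n_u}$.
\end{proof}

\subsection{Approximate limits}
Let $\Psi$ be invariant on a set $Y$ of full volume. We may assume that $Y$ and $\Psi|_Y$ are Borel. We say that $g\in\n$ is the {\em approximate limit} of $\Psi$ at $x$ if $x$ is a Lebesgue density point of $\Psi^{-1}(V)$ for each neighborhood $V$ of $g$. There is at most one such $g$. The Lebesgue density theorem, applied to a countable base of $\n$, shows that the approximate limit equals $\Psi(x)$ at almost every $x$.

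\begin{lemma}\label{transport}
If $\Psi$ has approximate limit $g$ at $w$ and $z\in W^*(w)$, where $*=s$ or $u$, then $\Psi$ has approximate limit $h^*_{w,z}(g)$ at $z$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, we assume that $*=s$. Subdividing a path in the leaf, we assume that $z$ and $w$ are as in Proposition \ref{boxes}.

Let $V_0$ be an open neighborhood of $g'=h^s_{w,z}(g)$. As $\rho\to0$, the sets $D_0,D_1$ shrink to $z$ and the sets $D_2,D_3$ shrink to $w$. By continuity of the holonomies, we can choose successively open neighborhoods $V_1$ of $g'$ and $V_2,V_3$ of $g$ such that, for all small $\rho$,
$$h_{y,x}(V_{i+1})\subset V_i\quad\text{whenever $x\in D_i$ and $y\in D_{i+1}$ are on a common plaque.}$$
Here and below, plaques and holonomies are unstable for $i=0,2$ and stable for $i=1$.

Let $E_i=\{x\in D_i\cap Y:\Psi(x)\notin V_i\}$. If a plaque $P$ meets $E_i$, then $P\cap D_{i+1}\cap Y\subset E_{i+1}$ by invariance on $Y$. By \eqref{ac}, $Y$ has full leaf volume in almost every plaque. So \eqref{compare} yields $m_P(E_i)\le\kappa_i\,m_P(E_{i+1})$ for almost every $P$, and \eqref{ac} yields $m(E_i)\le C\kappa_i\,m(E_{i+1})$. Multiplying the three inequalities, we get
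$$m(E_0)\le C\,m(E_3)=o(\rho^{\dim X}),$$
since $w$ is a density point of $\Psi^{-1}(V_3)$. Hence $z$ is a density point of $\Psi^{-1}(V_0)$.
\end{proof}

By Lemma \ref{transport} and accessibility, the approximate limit of $\Psi$ exists at every point and defines a function which is invariant on $X$. This function equals $\Psi$ almost everywhere. Its continuity is given by the next lemma, which completes the proof of Theorem \ref{section}.

\subsection{Continuity of invariant functions}
The following statements are known, see \cite[Lemma 4.5]{W} and \cite[Theorem E]{ASV}. We include a short proof.

\begin{lemma}\label{paths}
Let $f$ be an accessible partially hyperbolic diffeomorphism and let $a\in X$. There is $N$ such that every point is joined to $a$ by an $su$-path with $N$ legs, each in a local leaf. Every function $\Psi:X\to\n$ which is invariant on $X$ is continuous.
\end{lemma}

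\begin{proof}
Let $\mathcal P_N$ be the compact space of sequences $(a=a_0,a_1,\dots,a_N)$ with $a_{i+1}\in W^s_{loc}(a_i)$ for even $i$ and $a_{i+1}\in W^u_{loc}(a_i)$ for odd $i$. The sets $X_N$ of their endpoints are compact and increase to $X$. By Baire's theorem, the set $U=\bigcup_N\operatorname{int}X_N$ is nonempty. If $x\in\operatorname{int}X_N$ and $y$ is an interior point of $W^*_{loc}(x)$, then $y\in\operatorname{int}X_{N+2}$ by continuity of the foliation. So $U$ consists of whole stable and unstable leaves, and $U=X$. By compactness, $X=X_N$ for some $N$.

The graph of $\Psi$ is the image of $\mathcal P_N$ under the continuous map
$$(a_0,\dots,a_N)\mapsto\big(a_N,\ h_{a_{N-1},a_N}\cdots h_{a_0,a_1}(\Psi(a))\big).$$
Hence the graph is compact, and $\Psi$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

By \eqref{hol}, the maps $h^*_{x,y}(g)=H^{\A,*}_{x,y}\,g\,H^{\B,*}_{y,x}$ are holonomies on $\n=\Diff\ell$ for every integer $0\le\ell\le r$. Invariance under them is precisely \eqref{int}.

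\subsection{Intertwining almost everywhere}
We use the Lusin argument of \cite{KS16,S}, arranged so that it does not require ergodicity. Let $X'$ be an $f$-invariant set of full measure on which the conjugacy equation holds. We take compact sets $S_1\subset S_2\subset\dots\subset X'$ with $\mu(S_j)\to1$ such that $\Phi:S_j\to\Diff0$ is continuous. Let $Y_j$ consist of the points whose forward orbit visits $S_j$ with lower frequency greater than $1/2$. By Birkhoff's theorem the frequency has integral $\mu(S_j)$, so $\mu(X\setminus Y_j)\le2\mu(X\setminus S_j)$. Thus the increasing union $Y^s=\bigcup_jY_j\subset X'$ has full measure.

Let $x,y\in Y^s$ with $y\in W^s(x)$. For some $j$, both $f^nx$ and $f^ny$ are in $S_j$ for infinitely many $n>0$. Along a subsequence of these times, $f^nx$ and $f^ny$ converge to the same point of $S_j$. By precompactness we may also assume that $\B^n_x\to g_1$ and $\B^n_y\to g_2$ in $\Diff0$. Passing to the limit in
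$$
\Phi_y^{-1}\,(\A^n_y)^{-1}\A^n_x\,\Phi_x=(\B^n_y)^{-1}\,\Phi_{f^ny}^{-1}\Phi_{f^nx}\,\B^n_x,
$$
we obtain $\Phi_y^{-1}H^{\A,s}_{x,y}\Phi_x=g_2^{-1}g_1=H^{\B,s}_{x,y}$. Backward orbits give a similar set $Y^u$, and $\Phi$ is invariant on $Y^s\cap Y^u$.

\subsection{Proof of (a)}
By Theorem \ref{section}, $\Phi$ agrees almost everywhere with a continuous function $\tilde\Phi:X\to\Diff0$ satisfying \eqref{int}. By \eqref{hol}, the function $x\mapsto\A_x^{-1}\tilde\Phi_{fx}\B_x$ also satisfies \eqref{int}. These two functions agree at almost every point, hence everywhere by accessibility. So $\tilde\Phi$ is a conjugacy, and the case $r=0$ is complete.

Let $r\ge1$, and choose $a\in X$ with $\tilde\Phi_a=\Phi_a\in\Diff r$. The holonomies along local leaves form a compact, hence bounded, subset of $\Diff r$. By \eqref{int} and Lemma \ref{paths}, each $\tilde\Phi_x$ is a product of $\Phi_a$ and $2N$ elements of this set. Therefore $\tilde\Phi$ is a bounded function into $\Diff r$. Lemma \ref{paths} with $\n=\Diff{\lfloor r\rfloor}$ shows that it is continuous into $\Diff{\lfloor r\rfloor}$. If $r$ is not an integer, boundedness and \eqref{interp} give continuity into $\Diff p$ for every $p<r$.

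\subsection{Proof of (b)}
We write $r=\ell+\a$ and $p'=\ell+\a'$, with an integer $\ell\ge1$ and $0\le\a'<\a\le1$. For $y\in W^*_{loc}(x)$, we apply \eqref{comp} to
$$\tilde\Phi_y=H^{\A,*}_{x,y}\,\tilde\Phi_x\,H^{\B,*}_{y,x}\quad\text{and}\quad\tilde\Phi_x=\Id\,\tilde\Phi_x\,\Id$$
and obtain $d_{C^\ell}(\tilde\Phi_x,\tilde\Phi_y)\le C\,d(x,y)^{\beta'\a}$. Then \eqref{interp} gives
$$d_{C^{p'}}(\tilde\Phi_x,\tilde\Phi_y)\le C\,d(x,y)^{\beta'(\a-\a')}=C\,d(x,y)^{\beta'(r-p')}.$$
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{isom}}\label{pisom}

Let $\mu$ be an invariant probability measure of full support. For a hyperbolic system we take the measure of maximal entropy.

\subsection{Holonomies}
Let $y\in W^s_{loc}(x)$ and $g_n=\A_{f^ny}^{-1}\A_{f^nx}$. Then $d_{C^1}(g_n,\Id)\le C\theta^n d(x,y)^\beta$ for some $\theta<1$. Two consecutive terms of the sequence defining $H^s_{x,y}$ are $(\A^n_y)^{-1}\A^n_x$ and $(\A^n_y)^{-1}g_n\A^n_x$. The maps $\A^n_x$ are uniformly Lipschitz, so the $C^0$ distance between these terms is at most $C\theta^nd(x,y)^\beta$. By \eqref{comp}, their $C^1$ distance is at most $C\theta^{n\gamma}d(x,y)^{\beta\gamma}$. The same applies to unstable leaves. Summing over $n$, we see that $\A$ has holonomies in $\Diff1$, and that along local leaves
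\begin{equation}\label{hest}
d_{C^0}(H^*_{x,y},\Id)\le C\,d(x,y)^\beta,\qquad d_{C^1}(H^*_{x,y},\Id)\le C\,d(x,y)^{\beta\gamma}.
\end{equation}

\subsection{A compact set invariant under the holonomies}
Let $Z$ be the closure in $X\times\Diff1$ of $\{(f^nx,\A^n_x):x\in X,\ n\in\Z\}$. For $(x,g)\in Z$, the derivatives of $g$ and $g^{-1}$ are uniformly bounded and uniformly $\gamma$-H\"older. So $Z$ is compact. It contains $X\times\{\Id\}$ and is invariant under the homeomorphism $F(x,g)=(fx,\A_xg)$. We claim that
\begin{equation}\label{Z}
(x,g)\in Z\;\text{ implies }\;(y,H^*_{x,y}g)\in Z\quad\text{for all }y\in W^*_{loc}(x)\text{ close to }x.
\end{equation}

We give the argument for $*=s$, and the other case follows by reversing time. The Krylov--Bogolyubov construction gives an $F$-invariant probability measure on $Z$ that projects to $\mu$. By Poincar\'e recurrence, there is a dense set of points $x\in X$ such that $\A_x^{n_i}\to\Id$ for some $n_i\to+\infty$. For such $x$ and any $y\in W^s(x)$,
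$$
(y,H^s_{x,y})=\lim_{i\to\infty}\,\big(y,(\A^{n_i}_y)^{-1}\big)=\lim_{i\to\infty}F^{-n_i}(f^{n_i}y,\Id)\in Z.
$$
Applying $F^n$ and using \eqref{hol}, we obtain \eqref{Z} at the points $(f^nx,\A^n_x)$ with $x$ as above. These points are dense in $Z$, so \eqref{Z} follows by continuity of the local leaves and of the holonomies.

\subsection{The invariant metrics}
A {\em chain} is a finite sequence of steps of two kinds: from $x$ to $f^{\pm1}x$, with weight $\A_x^{\pm1}$, and from $x$ to a nearby $y\in W^*_{loc}(x)$, with weight $H^*_{x,y}$. The weight of a chain is the product of the weights of its steps. Any two points are joined by a chain. This follows from accessibility or, for a hyperbolic system, from local product structure and transitivity.

We fix $a\in X$. By \eqref{Z}, the weight $g$ of any chain from $a$ to $x$ satisfies $(x,g)\in Z$. Hence the weights of the closed chains at $a$ form a group with compact closure $G\subset\Diff1$. Let $\tau_a$ be the average, over the Haar measure of $G$, of the pullbacks of a smooth metric. It is $G$-invariant and $\gamma$-H\"older. We set $\tau_x=g_*\tau_a$, where $g$ is the weight of any chain from $a$ to $x$. This does not depend on the chain. The metrics $\tau_x$ are invariant under $\A$ and under the holonomies along short legs. Since $(x,g)\in Z$, they are uniformly bounded and uniformly $\gamma$-H\"older.

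For $y\in W^*_{loc}(x)$ close to $x$, invariance and \eqref{hest} give
$$
\|\tau_x-\tau_y\|_{C^0}\le C\big(d_{C^1}(H^*_{x,y},\Id)+d_{C^0}(H^*_{x,y},\Id)^\gamma\big)\le C\,d(x,y)^{\beta\gamma}.
$$
By \eqref{semi}, $\|\tau_x-\tau_y\|_{C^\a}\le C\,d(x,y)^{\beta(\gamma-\a)}$. For a hyperbolic system, local product structure extends this estimate to all nearby $x$ and $y$. In the partially hyperbolic case, we apply Lemma \ref{paths} to the space of continuous metrics on $\M$, with holonomies acting by push-forward. It shows that $x\mapsto\tau_x$ is continuous in $C^0$, and \eqref{semi} then gives continuity in $C^\a$. \qed

\begin{thebibliography}{KS16}

\bibitem[ASV]{ASV} A. Avila, J. Santamaria, M. Viana. {\em Holonomy invariance: rough regularity and applications to Lyapunov exponents.} Ast\'erisque 358 (2013), 13--74.

\bibitem[Br]{Br} M. Brin. {\em Topological transitivity of one class of dynamical systems and flows of frames on manifolds of negative curvature.} Funct. Anal. Appl. 9 (1975), 8--16.

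\bibitem[BP]{BP} M. Brin, Ya. Pesin. {\em Partially hyperbolic dynamical systems.} Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 170--212.

\bibitem[BW]{BW} K. Burns, A. Wilkinson. {\em On the ergodicity of partially hyperbolic systems.} Ann. of Math. 171 (2010), 451--489.

\bibitem[GPS]{GPS} M. Grayson, C. Pugh, M. Shub. {\em Stably ergodic diffeomorphisms.} Ann. of Math. 140 (1994), 295--329.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub. {\em Invariant manifolds.} Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS16]{KS16} B. Kalinin, V. Sadovskaya. {\em Holonomies and cohomology for cocycles over partially hyperbolic diffeomorphisms.} Discrete Contin. Dyn. Syst. 36 (2016), 245--259.

\bibitem[KS23]{KS23} B. Kalinin, V. Sadovskaya. {\em On regularity of conjugacy between linear cocycles over partially hyperbolic systems.} arXiv:2309.09130.

\bibitem[L]{L} A. N. Liv\v{s}ic. {\em Cohomology of dynamical systems.} Math. USSR Izv. 6 (1972), 1278--1301.

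\bibitem[PS72]{PS72} C. Pugh, M. Shub. {\em Ergodicity of Anosov actions.} Invent. Math. 15 (1972), 1--23.

\bibitem[PS00]{PS00} C. Pugh, M. Shub. {\em Stable ergodicity and julienne quasi-conformality.} J. Eur. Math. Soc. 2 (2000), 1--52.

\bibitem[PSW]{PSW} C. Pugh, M. Shub, A. Wilkinson. {\em H\"older foliations.} Duke Math. J. 86 (1997), 517--546.

\bibitem[RRU]{RRU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures. {\em Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle.} Invent. Math. 172 (2008), 353--381.

\bibitem[S19]{S19} V. Sadovskaya. {\em Boundedness and invariant metrics for diffeomorphism cocycles over hyperbolic systems.} arXiv:1808.10091.

\bibitem[S]{S} V. Sadovskaya. {\em Diffeomorphism cocycles over partially hyperbolic systems.} arXiv:2008.00567.

\bibitem[Sa]{Sa} R. Saghin. {\em On invariant holonomies between centers.} arXiv:2307.01321.

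\bibitem[W]{W} A. Wilkinson. {\em The cohomological equation for partially hyperbolic diffeomorphisms.} Ast\'erisque 358 (2013), 75--165.

\end{thebibliography}

\end{document}
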